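\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{(#1)}\par\nopagebreak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\bW}{\mathbf W}
\newcommand{\bI}{\mathbf I}
\newcommand{\KW}{\mathbf K^W}
\newcommand{\kM}{\mathbf k^M}
\newcommand{\HZ}{H\mathbb Z/2}
\newcommand{\om}{\omega^\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{The structure of the triangulated category\\ of $Witt$-motives $DWM(k)$}
\author{Claude}
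\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The category $DWM(k)$, which the Voevodsky--Suslin method produces from finite $Witt$-correspondences, is determined for every infinite perfect field $k$ of characteristic not $2$. The Suslin complex of $\Gm^{\wedge n}$ over a field $F$ is shown to have homology $I^n(F)$ in degree $0$ and Galois cohomology $H^{n-i}(F,\Z/2)$ in degree $i>0$. The category is glued from Voevodsky's motives modulo $2$ and modules over Witt $K$-theory. Its expected equivalence with the category of Ananyevskiy, Levine and Panin fails over every such field, and holds after $\PP^2$ is contracted or $2$ is inverted. The Beilinson--Soul\'e vanishing property is proved for $Witt$-motives with integral coefficients.
\end{abstract}

\section{Introduction.}

The subject of this text is the problem of identifying the triangulated category of $Witt$-motives and of computing its motivic complexes.

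We recall where the problem comes from. Following a suggestion of I.~Panin, A.~Druzhinin \cite{D1} replaced the finite cycles in Voevodsky's construction by Witt classes of quadratic spaces with finite support. This gives a category $DWM_{eff}(k)$ and motives $WM(X)$ of smooth varieties, represented by explicit Suslin complexes. The tensor structure, the stable category $DWM(k)$ and the cancellation theorem were added in \cite{D2,D3}.

A second category of Witt motives, $DM_W(k)$, with motives $M_W(X)$, was built by Ananyevskiy, Levine and Panin \cite{ALP} from modules over the Witt sheaf. They proved Morel's conjecture that it is rationally the minus part of the stable motivic homotopy category $SH(k)$. The introductions of \cite{D2} and \cite{D3} state the expectation that $DWM(k)\simeq DM_W(k)$, which would provide explicit complexes for the motives $M_W(X)$. That the various categories attached to the Witt sheaf remain to be compared is also noted in the introduction of \cite{MW}.

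Throughout, $k$ is an infinite perfect field with $\operatorname{char}k\ne2$. We write $\G$ for $\Gm$ pointed by $1$, and $I(F)$ for the fundamental ideal of the Witt ring $W(F)$. We prove

\medskip\noindent Theorem A. \emph{For every field $F\supset k$ and every $n\ge0$,
$$
H_i\big(WCor(\Delta^\bullet_F,\G^{\wedge n})\big)\simeq
\begin{cases}
I^n(F),& i=0,\\
H^{n-i}(F,\Z/2),& 1\le i\le n,\\
0,& i>n.
\end{cases}
$$}

Let $\KW$ and $\kM$ be the ring spectra given by Witt $K$-theory and by Milnor $K$-theory modulo $2$. Let $\HZ$ be the spectrum of motivic cohomology modulo $2$.

\medskip\noindent Theorem B. \emph{The tensor category $DWM(k)$ is equivalent to the category of modules over $\KW\times_{\kM}\HZ$. The resulting functor
$$
DWM(k)\longrightarrow \Mod(\KW)\times_{\Mod(\kM)}DM(k,\Z/2)
$$
is fully faithful. It is an equivalence on the objects that are bounded below for the homotopy $t$-structure.}

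\medskip
These objects include all of the category $DWM^-_{eff}(k)$ of \cite{D1}. The next theorem answers the comparison question.

\medskip\noindent Theorem C. \emph{\begin{itemize}
\item[a)] There is no fully faithful exact functor from $DWM^-_{eff}(k)$, or from $DWM(k)$, to $DM_W(k)$ that takes $WM(X)$ to $M_W(X)$ for all smooth affine $X$.
\item[b)] $DM_W(k)$ is the quotient of $DWM(k)$ by the localizing tensor ideal generated by the reduced motive of $\PP^2$.
\item[c)] The quotient functor is an equivalence after inverting $2$. In particular $DWM(k)_{\mathbb Q}\simeq SH(k)^-_{\mathbb Q}$.
\end{itemize}}

Finally we obtain the following properties of the motives of varieties. A motive is called \emph{geometric} if it lies in the thick subcategory generated by the objects $WM(X)\otimes\G^{\wedge j}$, $j\in\Z$.

\medskip\noindent Theorem D. \emph{Let $X$ be a smooth variety of dimension $d$.
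\begin{itemize}
\item[a)] The homology sheaves $\underline h_i(WM(X))$ vanish for $i>2d$. This bound is sharp.
\item[b)] The map from $\underline h_i(WM(X))$ to the $i$-th Suslin homology sheaf of $X$ with coefficients $\Z/2$ is injective for $i=d+1$ and bijective for $i\ge d+2$.
\item[c)] For $n\ge d$, every smooth $Y$ and every $i$,
$$
\Hom_{DWM}\big(WM(Y)\otimes\G^{\wedge n},WM(X)[i]\big)\simeq
\Hom_{DM_W}\big(M_W(Y),M_W(X)[i]\big).
$$
\item[d)] If $\operatorname{cd}_2k<\infty$, the functor $DWM(k)\to DM(k,\Z/2)$ is conservative on geometric motives.
\end{itemize}}

Point a) is the analogue of the Beilinson--Soul\'e vanishing conjecture, which is open for Voevodsky's integral motives. Point c) supplies the explicit complexes that the expected equivalence was meant to give: $M_W(X)$ is the $d$-fold $\Gm$-contraction of $WM(X)$.

The closest earlier work is that of Bachmann and Fasel \cite{BF}. They identify the spectrum of Milnor--Witt motivic cohomology and indicate the same result for Grothendieck--Witt correspondences. We follow their strategy, which rests on Suslin's rational contractions \cite{Su}. Our form of the argument needs no moving lemma on semi-local schemes. The ring spectrum in Theorem B was introduced, without reference to correspondences, by Bachmann \cite{Ba1}. We use his computation of its homotopy sheaves, and hence the Milnor conjectures. Theorem D d) is modelled on \cite{Ba2}. The hypotheses on $k$ are those of the cancellation theorem of \cite{D3}, and we do not remove them. Theorem C a) says nothing about abstract equivalences unrelated to the motives of varieties.

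The text is arranged as follows. Section \ref{s:prel} contains the definitions and the results that we quote. In section \ref{s:eff} the spectrum defined by $Witt$-correspondences is shown to be effective. In section \ref{s:compl} it is identified and Theorem A is deduced. Theorems B, C and D are proved in sections \ref{s:glue}, \ref{s:comp} and \ref{s:var}.

\section{$Witt$-motives and motivic spectra}\label{s:prel}

Triangulated categories are taken with their natural stable $\infty$-categorical enhancements. Homotopy and homology sheaves are indexed homologically, and $\Map$ denotes the mapping spectrum.

\begin{definition}[$WCor_k$]
For smooth varieties $X$ and $Y$, let $\mathcal P(X,Y)$ be the exact category of coherent sheaves on $X\times Y$ whose support is finite over $X$ and whose direct image on $X$ is locally free. It carries the duality $\mathcal Hom_{\mathcal O_X}(-,\mathcal O_X)$. Its Witt group is $WCor(X,Y)$. Composition is the tensor product.
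\end{definition}

\begin{remark}\label{r:op}
A quadratic space in $\mathcal P(X,\Gm^n)$ is a vector bundle $P$ on $X$ with a nondegenerate symmetric form $q$ and $n$ commuting self-adjoint automorphisms $t_1,\dots,t_n$. It is metabolic when it has a Lagrangian subbundle stable under the $t_j^{\pm1}$. For $n=0$ we get $WCor(X,pt)=W(X)$.
\end{remark}

The category $DWM_{eff}(k)$ is the Nisnevich and $\A^1$-localization of the unbounded derived category of additive presheaves on $WCor_k$. Its homologically bounded below part is $DWM^-_{eff}(k)$. Only affine varieties are used in \cite{D1}; their motives generate, so this makes no difference. Inverting the reduced motive of $\Gm$, again denoted $\G$, gives $DWM(k)$. Put $T=\G[1]$, and let $C_*F=F(-\times\Delta^\bullet)$.

\begin{theorem}[Druzhinin \cite{D1,D2,D3}]\label{t:dr}
\begin{itemize}
\item[1)] Nisnevich sheafification preserves $Witt$-transfers. It takes homotopy invariant presheaves with $Witt$-transfers to strictly homotopy invariant sheaves.
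\item[2)] $WM(Y)$ is represented by the sheafification of $C_*WCor(-,Y)$, and $\Hom(WM(X),WM(Y)[i])$ is the $i$-th Nisnevich hypercohomology group of $X$ with coefficients in this complex. Moreover $WM(X)\otimes WM(Y)=WM(X\times Y)$.
\item[3)] The functor $DWM_{eff}(k)\to DWM(k)$ is fully faithful.
\end{itemize}
\end{theorem}

The objects $WM(X)\otimes\G^{\wedge j}$ are compact generators of $DWM(k)$. The universal property of $SH(k)$ gives an adjunction
$$
\gamma^*\colon SH(k)\rightleftarrows DWM(k)\colon\gamma_*
$$
in which $\gamma^*$ is symmetric monoidal and $\gamma^*X_+=WM(X)$. The functor $\gamma_*$ is conservative and preserves colimits.

\begin{definition}[The spectrum $E$]
We denote by $E$ the commutative ring spectrum $\gamma_*\one$.
\end{definition}

Let $\om$ be the functor from $SH(k)$ to the category $SH^{S^1}(k)$ of $\A^1$-invariant Nisnevich sheaves of spectra. Write $\pi_i(A)_n$ for the $i$-th homotopy sheaf of $\om(A\wedge\G^{\wedge n})$. These sheaves define the homotopy $t$-structure, which is nondegenerate and compatible with $\wedge$. By Morel \cite{Mo1}, $\pi_0(\one)_0$ is the Grothendieck--Witt sheaf $\mathbf{GW}$, and $\langle a\rangle$ is the class of multiplication by $a$ on $\PP^1$. Put $h=1+\langle-1\rangle$, and let $\eta\colon\G\to\one$ be the Hopf map.

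Let $\bW=\mathbf{GW}/h$ be the Witt sheaf and $\bI^n$ the powers of its fundamental ideal, with $\bI^n=\bW$ for $n\le0$. We use three commutative algebras in the heart of $SH(k)$. They are $\KW$, with $\KW_n=\bI^n$ and with $\eta$ acting by inclusion \cite{Mo2}; its localization $\bW_*=\KW[\eta^{-1}]$; and $\kM=\mathbf K^M/2$. The Milnor conjectures \cite{OVV,V} give an exact sequence
\begin{equation}\label{e:milnor}
0\to\KW\wedge\G\xrightarrow{\ \eta\ }\KW\to\kM\to0 .
\end{equation}
They also show that $\HZ$ is connective with $\pi_0(\HZ)=\kM$, and that for a field $F$ and $i\geq 0$
\begin{equation}\label{e:bl}
\pi_i(\HZ)_n(F)=H^{n-i}(F,\Z/2),
\end{equation}
which is zero for $i>n$. Furthermore $\Mod(\HZ)\simeq DM(k,\Z/2)$ by \cite{RO,HKO}.

\begin{theorem}[\cite{ALP}]\label{t:alp}
There is an equivalence $DM_W(k)\simeq\Mod(\bW_*)$ taking $M_W(X)$ to $\bW_*\wedge X_+$. Also $DM_W(k)_{\mathbb Q}\simeq SH(k)^-_{\mathbb Q}$.
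\end{theorem}

Let $SH^{eff}(k)$ be the localizing subcategory generated by the $X_+$. Let $f_n$ and $s_n$ be the effective covers and the slices. On $SH^{S^1}(k)$, the functor $s_0$ is the localization that kills all objects $X_+\wedge\G$.

\begin{theorem}[Levine {\cite[Theorems 7.1.1 and 9.0.3]{Le}}]\label{t:le}
There is an equivalence $\om s_0\simeq s_0\,\om$.
\end{theorem}

\begin{theorem}[Bachmann \cite{Ba1}]\label{t:ba}
\begin{itemize}
\item[1)] The sheaves $\pi_i(-)_0$ define a $t$-structure on $SH^{eff}(k)$. Its connective part is generated under colimits and extensions by the $X_+$. The functor $\pi_0(-)_0$ is exact and conservative on its heart.
\item[2)] Put $H_W=f_0\KW$. Then $f_0\kM\simeq\HZ$, and the square of commutative ring spectra
\begin{equation}\label{e:sq}
\vcenter{\xymatrix{H_W\ar[r]\ar[d]&\HZ\ar[d]\\ \KW\ar[r]&\kM}}
\end{equation}
is Cartesian.
\end{itemize}
\end{theorem}

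\section{Rational contraction and effectivity}\label{s:eff}

In this section we prove

\begin{theorem}\label{t:eff}
The spectrum $E$ is effective, and $\om E\simeq\bW$.
\end{theorem}

The following construction is due to Suslin \cite{Su}.

\begin{definition}[The functor $\widetilde C$]
For a presheaf $A$ on $Sm_k$, of abelian groups or of spectra, put
$$
\widetilde C_qA(X)=\varinjlim_U A(U),
$$
where $U$ runs through the open subsets of $X\times\Delta^q$ that contain $X\times v$ for every vertex $v$. The cosimplicial operators take vertices to vertices, so $\widetilde C_\bullet A$ is a simplicial presheaf. Its realization $\widetilde CA$ receives a natural map from $A=\widetilde C_0A$.
\end{definition}

We regard presheaves of abelian groups as presheaves of spectra. Let $L$ be the localization from presheaves of spectra to $SH^{S^1}(k)$. Put $F_n=WCor(-,\G^{\wedge n})$; this is a direct summand of $WCor(-,\Gm^n)$.

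\begin{lemma}\label{l:contr}
$\widetilde CF_n\simeq0$ for $n\ge1$.
\end{lemma}

\emph{Proof of the lemma.}
Write $F=WCor(-,\Gm^n)$. Let $e$ be the endomorphism of $F$ induced by the constant map with value $(1,\dots,1)$. It vanishes on $F_n$. So it is enough to show that $e$ is homotopic to the identity on $\widetilde C_\bullet F$.

\step{Deformation of a quadratic space}
Let $\alpha=(P,q,t_1,\dots,t_n)$ be a space over $U$ as in remark \ref{r:op}, and let $u$ be the coordinate on $\A^1$. On the inverse image of $(P,q)$ over $U\times\A^1$, the operators
$$
t_j(u)=ut_j+(1-u)
$$
commute and are self-adjoint. They are invertible over an open set $U'\supset U\times\{0,1\}$. Hence they define a class $s(\alpha)\in\widetilde C_1F(U)$.

The construction respects orthogonal sums and base change. A Lagrangian subbundle stable under the $t_j$ is stable under the $t_j(u)$. Over $U'$ it is stable under their inverses as well, because the determinant on the subbundle divides the determinant on $P$. So we get a morphism of presheaves $s\colon F\to\widetilde C_1F$. It restricts to $e$ at $u=0$ and to the identity at $u=1$.

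\step{The simplicial homotopy}
A monotone map $\theta\colon[q]\to[1]$ gives an affine map $\Delta^q\to\Delta^1=\A^1$. Let
$$g_\theta\colon X\times\Delta^q\to X\times\Delta^q\times\A^1$$
be its graph. Suppose that $U\subset X\times\Delta^q$ contains the vertices and that $s(\alpha)$ is defined on $U'$. Then $g_\theta^{-1}(U')$ contains the vertices, since they are sent to $0$ or $1$. By naturality of $s$, the rule $(\alpha,\theta)\mapsto g_\theta^*s(\alpha)$ is a simplicial map
$$\widetilde C_\bullet F(X)\times\Delta[1]\to\widetilde C_\bullet F(X).$$
Its two ends are $e$ and the identity.
\hfill$\square$

\begin{lemma}\label{l:bir}
If a presheaf of spectra $A$ satisfies $\widetilde CA\simeq0$, then $s_0LA\simeq0$.
\end{lemma}

\emph{Proof of the lemma.}
Put $B=s_0LA$. Let $V$ be a dense open subset of a smooth variety $Y$. As $k$ is perfect, $Y-V$ has a stratification by smooth subvarieties with trivial normal bundles. By homotopy purity, $Y/V$ is a finite extension of objects $Z_+\wedge T^{\wedge c}$ with $c\ge1$. Therefore $B(Y)\simeq B(V)$.

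Every open set in the definition of $\widetilde C_q$ is dense, and $B$ is $\A^1$-invariant. So $B\to\widetilde CB$ is an equivalence. In the commutative square of presheaves
$$
\xymatrix{A\ar[r]\ar[d]&B\ar[d]^{\simeq}\\ \widetilde CA\ar[r]&\widetilde CB}
$$
the lower left corner is zero, so the top arrow is null. This arrow is the unit of the localization $s_0L$, and thus induces $\Map(B,B)\simeq\Map(A,B)$. Hence the identity of $B$ is null.
\hfill$\square$

\medskip
\emph{Proof of theorem \ref{t:eff}.}
Since $\G$ is invertible, $E\wedge\G^{\wedge n}\simeq\gamma_*\gamma^*\G^{\wedge n}$. By points 2) and 3) of theorem \ref{t:dr}, for $n\ge0$ the sheaf $\om(E\wedge\G^{\wedge n})$ is the Nisnevich localization of $C_*F_n$. It is $\A^1$-invariant, and $F_n\to C_*F_n$ is an $\A^1$-equivalence. Therefore
\begin{equation}\label{e:om}
\om(E\wedge\G^{\wedge n})\simeq L_{Nis}C_*F_n\simeq LF_n .
\end{equation}
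For $n=0$ this is $\bW$, by homotopy invariance of Witt groups.

For $n\ge1$, the two lemmas and theorem \ref{t:le} give $\om s_0(E\wedge\G^{\wedge n})\simeq0$. The functor $\om$ is conservative on $SH^{eff}(k)$, so $s_{-n}E\simeq0$ for all $n\ge1$. Thus $f_0E\simeq f_{-n}E$ for all $n\geq 0$. Any spectrum is the colimit of its covers $f_{-n}$, as one checks on the compact generators. Hence $E\simeq f_0E$.
\hfill$\square$

\section{The $Witt$-motivic complexes}\label{s:compl}

\begin{lemma}\label{l:unit}
The unit of $E$ induces on $\pi_0(-)_0$ the canonical projection $\mathbf{GW}\to\bW$.
\end{lemma}

\emph{Proof of the lemma.}
Denote the induced homomorphism by $\upsilon$. Sections of $\bW$ are determined by their generic values, and the Grothendieck--Witt ring of a field is generated by the $\langle a\rangle$. So it is enough to show that $\upsilon\langle a\rangle=\langle a\rangle$ in $W(k(S))$, for a unit $a$ on a smooth connected variety $S$.

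Let $G'$ be the fibre of $(\Gm)_+\to\one$. Then $G'[1]\simeq\A^1/\Gm\simeq\PP^1$, compatibly with scaling. So $\langle a\rangle$ acts on
$$
[S_+\wedge G',E]=\bW(S\times\Gm)/\bW(S)
$$
by the substitution $t\mapsto at$. It also acts by multiplication by $\upsilon\langle a\rangle$. Hence
$$\upsilon\langle a\rangle\cdot\langle t\rangle\equiv\langle at\rangle \pmod{\bW(S)}.$$
The second residue at $t=0$ gives the claim.
\hfill$\square$

\begin{theorem}\label{t:id}
There is an equivalence of commutative ring spectra $E\simeq H_W$.
\end{theorem}

\emph{Proof of the theorem.}
Let $\mathcal H$ be the heart of $SH^{eff}(k)$. The connective part of $SH^{eff}(k)$ is closed under $\wedge$. So $\mathcal H$ is a symmetric monoidal category, whose unit $\one^\heartsuit$ is the truncation of $\one$. Commutative ring spectra lying in $\mathcal H$ are the same as commutative algebras in $\mathcal H$.

By theorem \ref{t:eff}, $E$ is such an algebra. So is $H_W$, because $\om H_W=\om\KW=\bW$. Let $R$ be either of them and consider
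$$
\one^\heartsuit\xrightarrow{\ h\ }\one^\heartsuit\to R\to0 .
$$
The functor $\pi_0(-)_0$ turns this into the exact sequence $\mathbf{GW}\xrightarrow{h}\mathbf{GW}\to\bW\to0$. For $R=E$ this is lemma \ref{l:unit}, and for $R=H_W$ it follows from $\KW=\mathbf K^{MW}/h$. An exact conservative functor between abelian categories is faithful and reflects exactness. So both algebras are the quotient $\one^\heartsuit/h$. A quotient of the unit has only one algebra structure for which the projection is the unit map.
\hfill$\square$

\medskip
From now on we identify $E$ with $H_W$.

\medskip
\emph{Proof of Theorem A.}
Both sides commute with filtered unions of fields, so we may take $F$ finitely generated over $k$. By \eqref{e:om} the group in question is $\pi_i(E)_n(F)$. The square \eqref{e:sq} is Cartesian, so the fibre of $E\to\KW$ is the fibre of $\HZ\to\kM$, that is $\tau_{\ge1}\HZ$. Hence $\pi_0(E)_n=\bI^n$, and $\pi_i(E)_n=\pi_i(\HZ)_n$ for $i>0$. Now apply \eqref{e:bl}.
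\hfill$\square$

\begin{remark}
For $n=1$ one can see directly why $I(F)$ appears in place of $W(F)$. A space $(P,q,t)$ over $F$ gives the two forms $q(x,y)$ and $q(tx,y)$. They have the same rank, so their difference lies in $I(F)$.
\end{remark}

\section{Gluing of the category $DWM(k)$}\label{s:glue}

We first pass from the spectrum to the category, by the argument of R\"ondigs and {\O}stv{\ae}r \cite{RO}; see also \cite{EK}.

\begin{lemma}\label{l:mod}
The adjunction $(\gamma^*,\gamma_*)$ induces a symmetric monoidal equivalence $\Mod(E)\simeq DWM(k)$ taking $E\wedge X_+$ to $WM(X)$. It identifies $DWM_{eff}(k)$ with the modules whose underlying spectrum is effective.
\end{lemma}

\emph{Proof of the lemma.}
The adjunction factors through $\Mod(E)$, and the new right adjoint is conservative and preserves colimits. Free modules generate. So it suffices to show that
\begin{equation}\label{e:proj}
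E\wedge A\to\gamma_*\gamma^*A
\end{equation}
is an equivalence for $A=X_+\wedge\G^{\wedge j}$.

Let $p$ be the exponential characteristic of $k$. If $p>1$, then $-1$ is a sum of two squares in $k$, so $4=0$ in $W(k)=\operatorname{End}_{DWM}(\one)$. In every case $p$ is therefore invertible on $DWM(k)$, and we may replace $SH(k)$ by $SH(k)[1/p]$. There the objects $A$ are dualizable, by \cite{Ri} for $p=1$ and by Riou's appendix to \cite{LYZ} for $p>1$. For dualizable $A$ the map \eqref{e:proj} is an equivalence for any monoidal adjunction.

The subcategory $DWM_{eff}(k)$ corresponds to the localizing subcategory generated by the $E\wedge X_+$. Its objects are effective because $E$ is. Conversely, an effective module lies in it by the bar resolution.
\hfill$\square$

\begin{corollary}
The category of homotopy invariant Nisnevich sheaves with $Witt$-transfers is equivalent to the full subcategory of the heart of $SH^{eff}(k)$ formed by the objects killed by $h$.
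\end{corollary}

\emph{Proof.}
The $t$-structures on $DWM_{eff}(k)$ and on $SH^{eff}(k)$ are both defined by $\pi_i(-)_0$. So these sheaves are the modules in $\mathcal H$ over $E=\one^\heartsuit/h$.
\hfill$\square$

\medskip
By the same comparison of $t$-structures and point 1) of theorem \ref{t:ba}, objects of $DWM^-_{eff}(k)$ are bounded below for the homotopy $t$-structure of $SH(k)$.

\medskip
\emph{Proof of Theorem B.}
The first assertion follows from lemma \ref{l:mod}, theorem \ref{t:id} and \eqref{e:sq}. The rest is a form of Milnor patching; compare \cite[\S16.2]{Lu}.

An object of the fibre product consists of a $\KW$-module $N_1$, an $\HZ$-module $N_2$, and an identification of their base changes to $\kM$. Call this common base change $N_0$. The functor $\Phi$ of the theorem is extension of scalars. Its right adjoint is $\Psi(N_1,N_2)=N_1\times_{N_0}N_2$.

\step{Full faithfulness}
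Tensoring \eqref{e:sq} over $E$ with a module $N$ gives a Cartesian square. So the unit $N\to\Psi\Phi N$ is an equivalence.

\step{Essential surjectivity}
The four rings are connective, so $\Phi$ and $\Psi$ preserve objects that are bounded below. The cone of the counit is killed by $\Psi$. It remains to show that a bounded below object with $\Psi(N_1,N_2)=0$ is zero.

For such an object $N_1\oplus N_2\simeq N_0$. Suppose that $N_1$ and $N_2$ are $m$-connective. The fibre of $\HZ\to\kM$ is $1$-connective, so $\pi_mN_2\to\pi_mN_0$ is an isomorphism. This forces $\pi_mN_1=0$. Then $N_0$, being a base change of $N_1$, is $(m+1)$-connective, and so $\pi_mN_2=0$. By induction all homotopy sheaves of $N_1$ and $N_2$ vanish.
\hfill$\square$

\section{Comparison with the category $DM_W(k)$}\label{s:comp}

\emph{Proof of Theorem C.}

\step{Point a}
By Theorem A,
$$
\Hom_{DWM}\big(WM(pt)[1],WM(\Gm)\big)=H_1\big(WCor(\Delta^\bullet_k,\G)\big)=\Z/2 .
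$$
In $DM_W(k)$ the map $\eta$ is invertible, so $M_W(\Gm)\simeq\one\oplus\one$. The corresponding group there is $\pi_1(\bW_*)_0(k)^2=0$.

\step{Point b}
The element $\eta$ maps to zero in the rings $\HZ$ and $\kM$. Inverting it in \eqref{e:sq} gives $E[\eta^{-1}]\simeq\bW_*$. So $\Mod(\bW_*)$ is the category of $E$-modules on which $\eta$ is invertible. This is the quotient of $\Mod(E)$ by the localizing tensor ideal generated by the cone of $\eta$. The reduced suspension spectrum of $\PP^2$ is $\operatorname{Cone}(\eta)\wedge T$, and $T$ is invertible. Apply lemma \ref{l:mod} and theorem \ref{t:alp}.

\step{Point c}
Inverting $2$ in \eqref{e:sq} gives $E[1/2]\simeq\KW[1/2]$. By \eqref{e:milnor}, $\eta$ is invertible on this spectrum. So $E[1/2]\simeq\bW_*[1/2]$. The last assertion now follows from theorem \ref{t:alp}.
\hfill$\square$

\section{$Witt$-motives of smooth varieties}\label{s:var}

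To prove Theorem D we reduce to projective varieties by the usual argument with alterations. The transfer that it needs is supplied by Scharlau's trace form.

\begin{lemma}\label{l:odd}
Let $U$ and $V$ be smooth affine varieties with $k[V]=k[U][t]/(f)$, where $f$ is monic of odd degree. Then $WM(U)$ is a retract of $WM(V)$.
\end{lemma}

\emph{Proof of the lemma.}
Let $\deg f=2r+1$. Let $\lambda\colon k[V]\to k[U]$ be the coefficient of $t^{2r}$ in the basis $1,\dots,t^{2r}$. The Gram matrix of the form $\lambda(xy)$ has ones on the antidiagonal and zeros above it. So the form is nondegenerate and defines an element of $WCor(U,V)$.

Its composite with $V\to U$ is the same form, placed on the diagonal of $U$. The span of $1,\dots,t^{r-1}$ is totally isotropic, and its orthogonal is the span of $1,\dots,t^r$. The induced form on the quotient is $\langle1\rangle$. So the composite is the identity of $U$.
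\hfill$\square$

\begin{definition}[The class $\mathcal T_d$]
Let $\mathcal T_d$ be the smallest class of objects of $DWM(k)$ that is closed under extensions, retracts and the shift $[-1]$, and that contains $WM(Y)\otimes T^{\otimes c}$ for all smooth projective $Y$ and $c\ge0$ with $\dim Y+c\le d$.
\end{definition}

\begin{lemma}\label{l:dev}
If $X$ is smooth, $c\ge0$ and $\dim X+c\le d$, then $WM(X)\otimes T^{\otimes c}\in\mathcal T_d$.
\end{lemma}

\emph{Proof of the lemma.}
We may take $X$ connected, and we argue by induction on $\dim X$. Let $U\subset X$ be dense and open. As in lemma \ref{l:bir}, the cone of $WM(U)\to WM(X)$ is a finite extension of objects $WM(Z)\otimes T^{\otimes r}$ with $r\ge1$ and $\dim Z+r=\dim X$. By induction, the claim for $X$ is equivalent to the claim for $U$. So it depends only on the function field.

By Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO} for the prime $2$, some extension of $k(X)$ of odd degree is the function field of a smooth projective variety $Y$. Write this extension as a tower of simple extensions and spread it out. By lemma \ref{l:odd}, the motive of a dense open subset of $X$ is a retract of the motive of a dense open subset of $Y$. The claim holds for $Y$, hence for $X$.
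\hfill$\square$

\medskip
We also use Atiyah duality \cite{Ri}. If $Y$ is smooth projective of pure dimension $m$, the dual of $Y_+$ is the Thom spectrum of the negative of its tangent bundle. Choose a finite open cover that trivializes this bundle. By Zariski descent, the dual is a finite colimit of spectra $V_+\wedge T^{\wedge-m}$, where $V$ runs through the intersections of the cover. So for a spectrum $A$ and a smooth variety $S$,
\begin{equation}\label{e:dual}
\Map(S_+,A\wedge Y_+)\ \text{ is a finite limit of the spectra }\
\om(A\wedge\G^{\wedge m})(S\times V)[m].
\end{equation}

Call an object of $SH^{S^1}(k)$ \emph{$b$-truncated} if its homotopy sheaves vanish in degrees above $b$. Equivalently, all its spectra of sections are $b$-truncated.

\begin{lemma}\label{l:est}
Let $A$ be an $E$-module such that $\om(A\wedge\G^{\wedge r})[r]$ is $b$-truncated for $0\le r\le d$. Then $\om(A\wedge X_+)$ is $b$-truncated for every smooth $X$ of dimension at most $d$.
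\end{lemma}

\emph{Proof of the lemma.}
The $E$-modules $N$ for which $\om(A\otimes_EN)$ is $b$-truncated are closed under extensions, retracts and $[-1]$. A limit of $b$-truncated spectra is $b$-truncated. So \eqref{e:dual}, applied to $A\wedge T^{\wedge c}$, shows that these modules include the generators of $\mathcal T_d$. By lemma \ref{l:dev} they include $E\wedge X_+$.
\hfill$\square$

\medskip
\emph{Proof of Theorem D.}

\step{Point a}
By the proof of Theorem A, $\om(E\wedge\G^{\wedge r})[r]$ is $2r$-truncated. Apply lemma \ref{l:est} with $A=E$ and $b=2d$. For sharpness, note that $\G^{\wedge d}[d]$ is a summand of $WM((\PP^1)^d)$. By Theorem A its homology in degree $2d$ is nonzero.

\step{Point b}
By \eqref{e:sq} and \eqref{e:milnor}, the fibre of $E\to\HZ$ is $A=\KW\wedge\G$. The object $\om(A\wedge\G^{\wedge r})=\bI^{r+1}$ lies in degree zero. By lemma \ref{l:est}, $\om(A\wedge X_+)$ is $d$-truncated. The claim follows from the long exact sequence of the triangle
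$$A\wedge X_+\to E\wedge X_+\to\HZ\wedge X_+ .$$

\step{Point c}
Let $Q$ be the cone of $E\to\bW_*$. Then $\om Q=0$, and hence $\om(Q\wedge\G^{\wedge j})=0$ for all $j\le0$. For $n\ge d$, lemma \ref{l:est} applies to $A=Q\wedge\G^{\wedge-n}$ with every $b$. So $\om(A\wedge X_+)=0$, that is,
$$
\Map(Y_+\wedge\G^{\wedge n},E\wedge X_+)\simeq\Map(Y_+\wedge\G^{\wedge n},\bW_*\wedge X_+).
$$
On the right, the factor $\G^{\wedge n}$ is removed by the isomorphism $\eta^n$.

\step{Point d}
We claim that for a geometric motive $N$ and a smooth variety $S$,
\begin{equation}\label{e:van}
\Map\big(S_+,(\KW\otimes_EN)\wedge\G^{\wedge j}\big)=0\quad\text{for }j\gg0 .
\end{equation}
The motives with this property form a thick subcategory stable under twists. By lemma \ref{l:dev} it is enough to treat $N=WM(Y)$ with $Y$ smooth projective. For a field $K$, the Milnor conjecture and the Arason--Pfister theorem give $I^j(K)=0$ for $j>\operatorname{cd}_2K$. Sections of $\bI^j$ inject into their generic values. So $\bI^j$ vanishes on the small Nisnevich site of $S\times Y$ once $j>\operatorname{cd}_2k+\dim S+\dim Y$. Now \eqref{e:van} follows from \eqref{e:dual}.

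Suppose that $N$ is geometric and $\HZ\otimes_EN=0$. Then $\kM\otimes_EN=0$. By \eqref{e:sq} we have $N\simeq\KW\otimes_EN$, and by \eqref{e:milnor} the map $\eta$ is invertible on $N$. So all the twists $N\wedge\G^{\wedge j}$ are isomorphic. By \eqref{e:van}, $\Map(S_+,N\wedge\G^{\wedge j})=0$ for all $S$ and all $j\in\Z$. Hence $N=0$.
\hfill$\square$

\end{document}
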